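\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\ld}{[\![}
\newcommand{\rd}{]\!]}
\newcommand{\head}[1]{\par\medskip\underline{#1}\par\nopagebreak\smallskip}
\newcommand{\te}{\tilde\eta}
\newcommand{\tx}{\tilde\xi}
\newcommand{\tX}{\widetilde X}
\newcommand{\ti}{\tilde t}
\newcommand{\hQ}{\widehat Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title{\bf An action without picture-changing insertions\\ for type II superstring field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed-form gauge-invariant action for classical type II superstring field theory with no insertions of picture-changing operators or $\xi$ ghosts. It covers all four sectors and treats left and right movers alike. The vertices are the bosonic ones, and the string field is a differential form on an auxiliary square. We derive from it the physical spectrum, the tree amplitudes, and the NS-NS actions of arXiv:1403.0940 and arXiv:1407.8485. We also prove that a construction using only the same algebraic relations cannot work with finitely many string fields.
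\end{abstract}

\tableofcontents

\section{Introduction}

The large Hilbert space \cite{FMS} allows superstring field theories whose vertices are those of the bosonic string. The NS actions for open \cite{B95} and heterotic \cite{BOZ} strings are built from the BRST operator $Q$, the zero mode $\eta$ and the bosonic string products, with nothing else inserted. For type II strings the corresponding kinetic term has long been known \cite{B99}. To our knowledge, a complete set of interactions of this kind has not been found.

Matsunaga obtained a gauge-invariant NS-NS action in the large Hilbert space \cite{M13,M14}. It is WZW-like in the left movers. The right movers are treated by the method of Erler, Konopka and Sachs (EKS) \cite{EKS}, so the vertices carry $\tx$ ghosts and picture-changing operators, placed by a recursion. Later work restored the symmetry between the chiralities \cite{GM,M16} and added the Ramond sectors \cite{KS}. Kunitomo's action \cite{K21} does both. All these actions retain the recursively placed insertions. Sen's action \cite{Sen} also contains picture-changing operators, together with an extra free field.

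Insertion-free \emph{equations of motion} are known for open \cite{B01} and heterotic \cite{K14} strings: one sums over pictures and replaces $Q$ by $Q\pm\eta$. Kroyter's democratic theory \cite{Kr} derives such an equation from an open string action, using a midpoint insertion of multi-picture-changing operators. Kunitomo \cite{K14} asked for a closed string action of this type and noted two obstacles. A closed string has no midpoint, and the spectrum is delicate when all pictures are allowed.

In this paper we remove both obstacles for type II strings. Let $A$ be a differential form on the square $0\le t,\ti\le1$, with values in the large Hilbert space and with left and right pictures $p,\tilde p$ bounded below. We require that $A$ vanishes on the edges $t=0$ and $\ti=0$, has $p\le-1$ on $t=1$, and has $\tilde p\le-1$ on $\ti=1$. The action is
\begin{align}
\label{main}
S=\int_{[0,1]^2}\Big(\frac12\big\langle A,(d+Q-\eta-\te)A\big\rangle+\sum_{n=2}^\infty\frac{\kappa^{n-1}}{(n+1)!}\big\langle A,[A^n]\big\rangle\Big),
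\end{align}
where $[A^n]$ is Zwiebach's bosonic product \cite{Z}. We show the following.
\begin{enumerate}
\item The action is gauge invariant in all four sectors and extends to a solution of the classical master equation. In flat space, supersymmetry acts linearly on $A$.
\item At nonzero momentum there is exactly one copy of the physical spectrum. All tree amplitudes are the first-quantized ones.
\item The NS-NS sector is equivalent to the EKS theory. The WZW-like action of \cite{M14} is the restriction of \eqref{main} to an explicit family of configurations.
\item The field $A$ contains infinitely many ordinary string fields. This is unavoidable for an insertion-free construction based only on the algebraic relations of the large Hilbert space.
\end{enumerate}
The sum over pictures is taken from \cite{B01,Kr,K14}. Tensoring a cyclic algebra with differential forms is the AKSZ construction \cite{AKSZ}. The new step is the choice of boundary conditions, which lets an integral over the square replace the midpoint insertion. All results are classical, and solutions and field redefinitions are formal power series in $\kappa$.

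Section 2 examines finitely many fields and proves result 4. Section 3 defines the action and its symmetries. Section 4 computes the spectrum and the amplitudes, and section 5 recovers the known NS-NS actions.

\section{Vertices without insertions}

Let $\cH$ be the GSO-projected large Hilbert space of left and right movers, subject to $b_0^-=L_0^-=0$. We write $(g|p,\tilde p)$ for the total ghost number and the two pictures. Pictures are integers in NS sectors and half-integers in Ramond sectors. The Grassmann parity of a state, including that of its spacetime coefficient, is $g$ mod 2.

The operators $Q$, $\eta$ and $\xi$ (zero modes throughout) carry $(1|0,0)$, $(1|-1,0)$ and $(-1|1,0)$, and similarly for $\te$ and $\tx$. Their only nonzero graded commutators are
\begin{align}
\ld\eta,\xi\rd=\ld\te,\tx\rd=1,\qquad \ld Q,\xi\rd=X,\qquad \ld Q,\tx\rd=\tX .
\end{align}
It follows that $X$ and $\tX$ commute with all of them. We put $\hQ=Q-\eta-\te$.

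The bosonic products $[A_1,\dots,A_n]$ carry $(3-2n|0,0)$. They satisfy the $L_\infty$-relations with $[A]=QA$, and $\eta,\te$ are derivations of them. The BPZ product $\langle A,B\rangle$, with $c_0^-$ inserted, is nondegenerate and requires total quantum numbers $(3|-1,-1)$. The functions $\{A_0,\dots,A_n\}=\langle A_0,[A_1,\dots,A_n]\rangle$ are graded symmetric, and
\begin{align}
\label{bpz}
\begin{aligned}
\langle A,B\rangle&=(-)^{(A+1)(B+1)}\langle B,A\rangle,\\
\langle \mathbb XA,B\rangle&=(-)^A\langle A,\mathbb XB\rangle &&(\mathbb X=Q,\eta,\te),\\
\langle \mathbb XA,B\rangle&=-(-)^A\langle A,\mathbb XB\rangle &&(\mathbb X=\xi,\tx).
\end{aligned}
\end{align}
For states annihilated by $\eta$ and $\te$, the small-space product is $\langle A,B\rangle_S=\langle\xi\tx A,B\rangle$.

We call an action \emph{insertion-free} if it is a numerical linear combination of terms $\langle A,B\rangle$, where $A$ and $B$ are made from the fields using $Q$, $\eta$, $\te$ and the bosonic products. Each field $\phi^a$ is an arbitrary state of $\cH$ with fixed quantum numbers.

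\subsection{Cubic vertex}

For one field $\Psi$ of type $(0|0,0)$, the first two orders present no difficulty. Consider
\begin{align}
\label{cubic}
\frac12\langle\eta\Psi,Q\te\Psi\rangle-\frac{\kappa}{3!}\{\Psi,Q\eta\Psi,Q\te\Psi\}.
\end{align}
On the linearized shell $Q\eta\te\Psi=0$, the states $Q\eta\Psi$ and $Q\te\Psi$ are annihilated by $Q$, $\eta$ and $\te$. Integration by parts then shows that the cubic term is invariant there under $\delta\Psi=Q\Lambda+\eta\Omega+\te\widetilde\Omega$. For $\Psi=\xi\tx V$ with $V$ physical, it equals $\frac{\kappa}{3!}\langle V,[\tX V,XV]\rangle_S$, which is the correct coupling.

\subsection{Quartic and higher vertices}

The constructions in \cite{BOZ,M14} use only algebraic relations such as those above. A construction of this kind applies to every system obeying the relations. We now show that, with finitely many fields and no insertions, it fails for a system with one physical state and one $N$-point coupling, for every $N\ge4$.

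\head{A test system}

Let $R$ be the algebra of Laurent polynomials in commuting variables $X,\tX$ and polynomials in Grassmann variables $\xi,\tx$. Put $\eta=\partial_\xi$, $\te=\partial_{\tx}$ and $Q=X\eta+\tX\te$. Let $\operatorname{tr}a$ be the coefficient of $\xi\tx X^0\tX^0$ in $a\in R$. Take $\cH=Rv\oplus Rv^*$, with $v$ of type $(2|-1,-1)$ and $v^*$ of type $(3|-1,-1)$, and set
\begin{align}
\begin{aligned}
\langle av,bv^*\rangle&=(-)^b\operatorname{tr}(ab),\\
[a_1v,\dots,a_{N-1}v]&=(-)^{a_1+\dots+a_{N-1}}(X\tX)^{2-N}a_1\cdots a_{N-1}v^* .
\end{aligned}
\end{align}
The subspaces $Rv$ and $Rv^*$ are isotropic, and all other products with two or more inputs vanish. The $L_\infty$-relations hold because no two such products can be composed. The other relations follow from the Leibniz rule and $\operatorname{tr}\eta a=\operatorname{tr}\te a=0$.

There is one physical state $v$. Its first-quantized amplitude is
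\begin{align}
\{\xi\tx(X\tX)^{N-2}v,v,\dots,v\}=1 .
\end{align}
In this system an insertion-free action reduces to $S_2+S_N$, of orders 2 and $N$ in the fields, and $S_N$ involves only the components in $Rv$. Its $N$-point amplitude is given by $S_N$ on linearized solutions.

\head{The obstruction}

\emph{Let $N\ge4$, and consider an insertion-free action with finitely many fields. Suppose that its linearized solutions in $Rv$, modulo linearized gauge transformations, form a space of dimension at most one. Then every such solution is gauge equivalent to one on which $S_N$ vanishes.}

\smallskip
The action therefore cannot have both the right spectrum and the right amplitude. The proof has three steps.

\head{Linearized solutions}

Let $\Theta$ be the exterior algebra generated by $Q,\eta,\te$. The formal linear expressions in the fields form the finite-dimensional free module $\mathsf F=\bigoplus_a\Theta\phi^a$. The linearized equations $E_a$ generate a submodule $\mathsf E$, and we put $\mathsf M=\mathsf F/\mathsf E$. A solution is a $\Theta$-linear map $\sigma:\mathsf M\to Rv$ preserving quantum numbers. It is pure gauge if it comes from a $\Theta$-linear expression in free parameters that solves the equations identically. Equivalently, $\sigma$ factors through a free module.

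Let $\epsilon:R\to\mathbb C$ be the homomorphism setting $\xi=\tx=0$ and $X=\tX=1$, and put $\epsilon(av)=\epsilon(a)$. Since $\epsilon\hQ=0$, the functional $f=\epsilon\sigma$ obeys $f\hQ=0$. It is supported at ghost number two. Conversely, each such $f$ comes from exactly one solution. For $m$ of pictures $(p,\tilde p)$ this is
\begin{align}
\sigma(m)=X^{p+1}\tX^{\tilde p+1}\Big(f(m)+\frac{\xi}{X}f(\eta m)+\frac{\tx}{\tX}f(\te m)+\frac{\xi\tx}{X\tX}f(\te\eta m)\Big)v .
\end{align}
This map commutes with $\eta$ and $\te$ by inspection, and with $Q$ because $fQ=f(\eta+\te)$.

The same correspondence holds for any graded module. A free module has no $\hQ$-cohomology, so a pure-gauge solution has $f=f'\hQ$. The converse also holds, because every finite-dimensional graded $\Theta$-module embeds in a free one, to which $f'$ extends. The hypothesis therefore says
\begin{align}
\label{one}
\dim H^2(\mathsf M,\hQ)\le1 .
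\end{align}

\head{Self-duality of the kinetic term}

The form $\omega(A,B)=(-)^A\langle A,B\rangle$ is graded antisymmetric. It vanishes on the images of $Q,\eta,\te$, acting on tensor products by the Leibniz rule. Write $S_2=\frac12\omega(x)$, with $x\in\mathsf F\otimes\mathsf F$ graded antisymmetric and of type $(3|-1,-1)$. Modulo those images, $x$ equals $\sum_a\phi^a\otimes E_a$. Hence
\begin{align}
k:=Q\eta\te\,x=\sum_{a,I}\pm\,\theta_I\phi^a\otimes\theta_{I^c}E_a ,
\end{align}
where $\theta_I$ runs over the eight monomials of $\Theta$ and $\theta_{I^c}$ is the complementary monomial.

The $\theta_I\phi^a$ are a basis of $\mathsf F$, so $k$, viewed as a map $\mathsf F^*\to\mathsf F$, has image $\mathsf E$. By antisymmetry, $k$ is a nondegenerate element of $\mathsf E\otimes\mathsf E$. It is $\hQ$-closed and of type $(6|-2,-2)$. Its inverse is thus a bilinear form $\beta$ on $\mathsf E$ which requires total type $(6|-2,-2)$ and is nondegenerate on $H^3(\mathsf E,\hQ)$.

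Since $\mathsf F$ is acyclic, $n\mapsto\hQ n$ identifies $H^2(\mathsf M)$ with $H^3(\mathsf E)$. Write $P=p+\tilde p$. Let $n\in\mathsf F$ represent a cocycle of $\mathsf M$ of ghost number two, and suppose that all its components have $P\ge0$. Then $\hQ n$ has $P\ge-1$. Since $\beta$ requires total $P=-4$, we get $\beta(\hQ n,\hQ n)=0$. By \eqref{one}, the class of $n$ is zero.

\head{Counting pictures}

It follows that $f$ vanishes on all cocycles with $P\ge0$. On the subspace $P\ge0$ it therefore has the form $f'\hQ$. After a gauge transformation we may assume
\begin{align}
\label{support}
f(m)=0\qquad\text{whenever } P(m)\ge0 .
\end{align}
Each term of $S_N$ is proportional to $\{\sigma u_1,\dots,\sigma u_N\}$, where the $u_i\in\mathsf M$ have total pictures $(-1,-1)$. Put $\sigma u_i=a_iv$. The term can be nonzero only if $a_1\cdots a_N=c\,(X\tX)^{N-2}\xi\tx$, and then it equals
\begin{align}
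c=\epsilon\big(Q\eta(a_1\cdots a_N)\big).
\end{align}
By the Leibniz rule, this is a sum of products $\pm f(u_1')\cdots f(u_N')$ with $\sum_iP(u_i')=-3$. By \eqref{support}, a nonzero product needs $\sum_iP(u_i')\le-N$. Thus $c=0$ for $N\ge4$, which proves the statement. The vertex \eqref{cubic} saturates the bound at $N=3$.

\section{The action on a square}

We now allow infinitely many fields, organized as a differential form.

\subsection{String fields}

Consider smooth forms on $[0,1]^2$ with values in $\cH$. We allow formal sums over pictures, provided that $p$ and $\tilde p$ are bounded below. The bound may depend on the form. Each picture component of a product, and each inner product, is then a finite sum over pictures, so no decay condition is needed.

The differentials $dt,d\ti$ are Grassmann odd, and the orientation is $\int d\ti\,dt=1$. The \emph{degree} is the ghost number plus the form degree. Products extend to forms by the usual sign rule. For scalar forms $\alpha,\alpha'$ we set
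\begin{align}
\langle\alpha A,\alpha'B\rangle=(-)^{\alpha'(A+1)}\alpha\alpha'\langle A,B\rangle .
\end{align}
Let $\cV$ be the space of forms whose pullbacks to the edges satisfy
\begin{align}
\label{bc}
A|_{t=0}=A|_{\ti=0}=0,\qquad A|_{t=1}\text{ has }p\le-1,\qquad A|_{\ti=1}\text{ has }\tilde p\le-1 .
\end{align}
The same conditions apply in all four sectors. They only specify which picture components vanish on which edges, and impose no operator constraint. Define
\begin{align}
D=d+Q-\eta-\te,\qquad (A,B)=\int_{[0,1]^2}\langle A,B\rangle .
\end{align}

\head{Cyclic $L_\infty$-structure}

\emph{The space $\cV$, with $D$, the bosonic products and $(\ ,\ )$, is a cyclic $L_\infty$-algebra with nondegenerate inner product.}

\smallskip
Pullback commutes with $D$ and with the products. The operator $D$ does not raise pictures, and a product of $n$ states with $p\le-1$ has $p\le-n$. So \eqref{bc} is preserved. The $L_\infty$-relations hold because $d,\eta,\te$ are derivations of the products, square to zero, and anticommute with each other and with $Q$.

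The products and $\hQ$ are cyclic pointwise. For $d$ we have
\begin{align}
d\langle A,B\rangle=\langle dA,B\rangle-(-)^A\langle A,dB\rangle .
\end{align}
The pullback of $\langle A,B\rangle$ vanishes on $t=0$ and $\ti=0$. It also vanishes on $t=1$, where the total left picture is at most $-2$ while the BPZ product requires $-1$. The edge $\ti=1$ is the same. Stokes' theorem gives $(DA,B)=(-)^A(A,DB)$.

Finally, suppose $(B,A)=0$ for all $B\in\cV$. Taking $B$ supported in the interior shows that $A$ vanishes there, and hence everywhere by continuity.

\subsection{Nonlinear gauge invariance}

The classical field is an element $A\in\cV$ of degree two, with action \eqref{main}. Put
\begin{align}
\cN(A)=\sum_{n\ge2}\frac{\kappa^{n-1}}{n!}[A^n],\qquad
\cN'_AB=\sum_{n\ge1}\frac{\kappa^n}{n!}[A^n,B],
\end{align}
and define $\cF(A)=DA+\cN(A)$ and $D_A=D+\cN'_A$. Cyclicity and the $L_\infty$-relations give, as in \cite{Z},
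\begin{align}
\label{var}
\delta S=(\delta A,\cF(A)),\qquad D_A\cF(A)=0 .
\end{align}
The equation of motion is therefore $\cF(A)=0$, with no further boundary equation. For any $\Lambda\in\cV$ of degree one, the transformation
\begin{align}
\delta A=D_A\Lambda
\end{align}
leaves $S$ invariant, since $(D_A\Lambda,\cF)=-(\Lambda,D_A\cF)=0$. The operators $Q$, $\eta$ and $\te$ all enter this one nonlinear transformation.

If $A$ is Grassmann even and of unrestricted degree, the same relations give $(\cF,\cF)=0$ \cite{Z}. This is the classical master equation.

\head{Components}

Write $A=\cG+dt\,\psi+d\ti\,\tilde\psi+d\ti\,dt\,\mathcal B$, with components of ghost numbers $2,1,1,0$, and put $\hQ_\cG=\hQ+\cN'_\cG$. After an integration by parts,
\begin{align}
S=\int d\ti\,dt\,\Big(\langle\mathcal B,\hQ\cG+\cN(\cG)\rangle+\langle\tilde\psi,\partial_t\cG\rangle-\langle\psi,\partial_{\ti}\cG\rangle-\langle\tilde\psi,\hQ_\cG\psi\rangle\Big).
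\end{align}
Varying $\tilde\psi$ and $\psi$ gives $\partial_t\cG=\hQ_\cG\psi$ and $\partial_{\ti}\cG=\hQ_\cG\tilde\psi$. An equation of this form defines the pure-gauge field in WZW-like theories. Here it occurs once for each chirality, as an equation of motion.

\head{Supersymmetry}

In flat space let $q=\oint\frac{dz}{2\pi i}\,\varepsilon^\alpha e^{-\phi/2}S_\alpha$ \cite{FMS}. It is the zero mode of a weight-one primary and commutes with $Q,\eta,\te$ and the antighosts. It is therefore a derivation of the bosonic products, and $(qA,B)+(A,qB)=0$. Since it lowers $p$, it preserves \eqref{bc}. Hence the linear transformation $\delta A=qA$ leaves $S$ invariant. The same holds for right movers. The open string analogue is discussed in \cite{Kr}.

The commutator of two such charges has the form $P_{-1}=a_\mu\oint\frac{dz}{2\pi i}e^{-\phi}\psi^\mu$. Let $m=a_\mu\oint\frac{dz}{2\pi i}\xi e^{-\phi}\psi^\mu$. Then $\ld\eta,m\rd=P_{-1}$, and $\ld Q,m\rd=P_0$ is the ordinary translation \cite{FMS}. The odd derivation $m$ has picture zero and preserves $\cV$. Thus
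\begin{align}
(P_0-P_{-1})A=\ld D,m\rd A=D_A(mA)+m\cF(A).
\end{align}
The algebra closes on translations, up to a gauge transformation and the equation of motion.

\section{Spectrum and amplitudes}

The operators $\xi$ and $X$ are absent from the action, but we may use them to solve its equations.

\subsection{Free theory}

Because pictures are bounded below, the series
\begin{align}
h=-\xi\sum_{k\ge0}X^k,\qquad \tilde h=-\tx\sum_{k\ge0}\tX^k
\end{align}
are well defined. From $\ld D,\xi\rd=X-1$ we obtain $\ld D,h\rd=\ld D,\tilde h\rd=1$. These homotopies are known from democratic theories \cite{Kr,GK}. They do not make the cohomology of $\cV$ trivial, because they violate \eqref{bc}. Define
\begin{align}
T=t+dt\,h,\qquad \widetilde T=\ti+d\ti\,\tilde h .
\end{align}
These even operators commute with each other. They also commute with $D$, since $\ld D,t\rd=dt=-\ld D,dt\,h\rd$.

\head{Reduction to a corner}

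Let $e_t$ and $e_{\ti}$ be the pullbacks to $t=1$ and $\ti=1$, and put $e=e_te_{\ti}$. Then $e$ maps $\cV$ to the space $\cC$ of finite sums of states with $p,\tilde p\le-1$. The map $\iota=T\widetilde T$ sends $\cC$ to $\cV$.

The projectors $\Pi=Te_t$ and $\widetilde\Pi=\widetilde Te_{\ti}$ preserve $\cV$ and commute with $D$. The form $(1-\Pi)A$ pulls back to zero on $t=1$, and $h$ carries no right picture, so $h(1-\Pi)$ preserves $\cV$. The same is true of $\tilde h(1-\widetilde\Pi)$. Hence $K=h(1-\Pi)+\tilde h(1-\widetilde\Pi)\Pi$ acts on $\cV$, and
\begin{align}
\label{retract}
e\iota=1,\qquad eK=0,\qquad \ld D,K\rd=1-\iota e .
\end{align}
So $\cV$ and $\cC$ have the same cohomology.

\head{Reduction to the small Hilbert space}

Let $\cH_S\subset\cC$ consist of the states annihilated by $\eta,\te$ with $p,\tilde p\in\{-1,-\frac32\}$. On $\cH_S$ we have $D=Q$. Let $\xi_<$ act as $\xi$ for $p\le-2$ and as zero otherwise. On $\cC$, the operator $\pi=1-\ld\eta,\xi_<\rd$ projects onto the $\eta$-closed states with $p\in\{-1,-\frac32\}$. With the analogous right-moving operators,
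\begin{align}
\ld\eta+\te,\ \xi_<+\pi\tx_<\rd=1-\pi\tilde\pi .
\end{align}
Thus $\eta+\te$ has no cohomology on $\cC/\cH_S$.

Take a $D$-closed element of $\cC/\cH_S$. Its part of lowest $p+\tilde p$ is $(\eta+\te)$-closed, hence exact. Adding a $D$-exact term replaces this part by one of higher total picture. The process ends because $p+\tilde p\le-2$. So $\cC/\cH_S$ is acyclic, and $\iota$ induces an isomorphism
\begin{align}
\label{coh}
H(\cH_S,Q)\cong H(\cV,D).
\end{align}

\head{Inner product}

By \eqref{bpz}, $T$ and $\widetilde T$ are self-adjoint pointwise. The two-form part of $T^2\widetilde T^2$ is $4t\ti\,d\ti\,dt\,h\tilde h$. For $\Phi,\Phi'\in\cH_S$ we find
\begin{align}
\label{pair}
(\iota\Phi,\iota\Phi')=\langle h\tilde h\Phi,\Phi'\rangle=\langle\mathcal X\Phi,\Phi'\rangle_S .
\end{align}
Picture conservation selects $\mathcal X=1,X,\tX,X\tX$ in the NS-NS, R-NS, NS-R and R-R sectors. This is the operator in Sen's kinetic term \cite{Sen}. Here it results from the integral over the square.

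At nonzero momentum in flat space, $X$ and $\tX$ induce isomorphisms between the $b_0^-$-relative small-space cohomologies at adjacent pictures \cite{BZ}. Equations \eqref{coh} and \eqref{pair} then give exactly one copy of the physical spectrum, with its usual nondegenerate inner product.

\subsection{Interacting solutions}

The following is the usual homological perturbation argument (see e.g.\ \cite{Kaj}). It applies to any maps satisfying \eqref{retract}, provided that $e$ commutes with $D$ and the products and $\iota$ commutes with $D$. Define $A[\Phi]$ order by order in $\kappa$ by
\begin{align}
\label{lift}
A=\iota\Phi-K\cN(A).
\end{align}
Then $eA=\Phi$. Acting with $D$ and using \eqref{retract} gives $\cF(A)=\iota\cF(\Phi)+KD\cN(A)$. By \eqref{var}, $D\cN(A)=D\cF(A)=-\cN'_A\cF(A)$. Therefore
\begin{align}
\label{lift2}
\cF(A)=\iota\cF(\Phi)-K\cN'_A\cF(A),\qquad \delta A=\iota\,\delta\Phi-K\cN'_A\,\delta A .
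\end{align}
Since $1+K\cN'_A$ is invertible, the derivative of $\Phi\mapsto A[\Phi]$ sends $\cF(\Phi)$ to $\cF(A)$. In other words, this map is an $L_\infty$-morphism. In particular, $A[\Phi]$ is a solution if and only if $\Phi$ is.

We also use a standard theorem \cite{Kon,DR}. If the linear term of an $L_\infty$-morphism is an isomorphism on cohomology, the morphism gives a bijection between formal solutions modulo gauge transformations. Up to gauge, the solutions of \eqref{main} are thus those of
\begin{align}
(Q-\eta-\te)\Phi+\sum_{n\ge2}\frac{\kappa^{n-1}}{n!}[\Phi^n]=0,\qquad\Phi\in\cC .
\end{align}
This is a type II counterpart of the first-order equation in \cite{K14}. The coordinates $t,\ti$ add no degrees of freedom.

\subsection{Tree amplitudes}

The operator $b_0^+$ carries no picture and anticommutes with $d,\eta,\te$. It therefore preserves $\cV$ and obeys $\ld D,b_0^+\rd=L_0^+$. We can impose Siegel gauge, with propagator $-b_0^+/L_0^+$. We take generic momenta, so that no internal line is on shell.

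The propagator and the vertices act pointwise on the square and are those of the bosonic theory. Let $M_N$ be the sum of Zwiebach's $N$-point tree diagrams, evaluated in $\cH$. By \eqref{coh}, the external states may be taken to be $\iota\Phi_i$, with $\Phi_i\in\cH_S$ of ghost number two and $Q\Phi_i=0$. The amplitude is
\begin{align}
\mathcal A_N=\int_{[0,1]^2}M_N(T\widetilde T\Phi_1,\dots,T\widetilde T\Phi_N).
\end{align}
In the two-form part, one leg $i$ carries $dt\,h$ and one leg $j$ carries $d\ti\,\tilde h$, possibly with $i=j$. The remaining factor $(t\ti)^{N-1}$ integrates to $1/N^2$. Picture conservation selects the terms $-\xi X^k$ and $-\tx\tX^{\tilde k}$ of $h$ and $\tilde h$, where
\begin{align}
k=-2-\sum_ip_i,\qquad\tilde k=-2-\sum_i\tilde p_i .
\end{align}
The amplitude vanishes unless these are integers.

Because $\eta$ and $\te$ are derivations of every diagram, the single $\xi$ and the single $\tx$ can be moved to the first leg. Writing $M_N^S(B_1,\dots)=M_N(\xi\tx B_1,\dots)$, we obtain
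\begin{align}
\label{amp}
\mathcal A_N=\frac1{N^2}\sum_{i,j=1}^NM_N^S(\Phi_1,\dots,X^k\Phi_i,\dots,\tX^{\tilde k}\Phi_j,\dots,\Phi_N).
\end{align}
The bosonic diagrams cover the moduli space of $N$-punctured spheres once \cite{Z}. Each summand is therefore the moduli integral of a small-space correlator of physical states, represented in pictures that add to $(-2,-2)$. This is the first-quantized amplitude, which does not depend on how the pictures are distributed \cite{FMS}. The $N^2$ summands are equal, so $\mathcal A_N$ is that amplitude, in every sector.

\section{Reduction to NS-NS actions}

In this section all pictures are integers. We first introduce insertions by a field redefinition, and then remove the two coordinates in turn.

\subsection{Insertions as a field redefinition}

We use the following result of \cite{EKS}, reviewed in section 3 of \cite{M14}. There are cyclic coderivations $\mathbf L(s,u)$ and $\mathbf\Xi(s,u)$, polynomial in $s,u$ for each number of inputs, such that
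\begin{align}
\label{eks}
\begin{gathered}
\partial_u\mathbf L=\ld\mathbf L,\mathbf\Xi\rd,\qquad \partial_s\mathbf L=\ld\te,\mathbf\Xi\rd,\\
\ld\mathbf L,\mathbf L\rd=\ld\eta,\mathbf L\rd=\ld\te,\mathbf L\rd=\ld\eta,\mathbf\Xi\rd=0 .
\end{gathered}
\end{align}
Here $\mathbf L(1,0)$ consists of the bosonic products. The products $[A_1,\dots,A_n]^L$ in $\mathbf L(0,1)$ are those of \cite{M14} and carry pictures $(0,n-1)$. The products in $\mathbf\Xi$ have $n\ge2$ inputs, left picture zero, and right picture at most $n-1$. We include a factor $\kappa^{n-1}$ with each $n$-product in a coderivation.

The bound $n-1$ is exactly what \eqref{bc} allows: $n$ inputs with $\tilde p\le-1$ give an output with $\tilde p\le-1$. So $\mathbf\Xi$ acts on $\cV$, and so does $\mathbf L$, which obeys the same bound. Put $\mathbf D(u)=d-\eta-\te+\mathbf L(1-u,u)$. By \eqref{eks},
\begin{align}
\partial_u\mathbf D(u)=\ld\mathbf D(u),\mathbf\Xi(1-u,u)\rd .
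\end{align}
Let $\mathbf G$ solve $\partial_u\mathbf G=\mathbf G\,\mathbf\Xi(1-u,u)$ with $\mathbf G(0)=1$. Then $\mathbf G(u)\mathbf D(u)=\mathbf D(0)\mathbf G(u)$. Thus $\mathbf G(1)$ is an invertible field redefinition of $\cV$ which intertwines the equations of motion. Its derivative preserves the inner product because $\mathbf\Xi$ is cyclic. By \eqref{var}, it turns \eqref{main} into the same action with the products $[\dots]^L$.

The asymmetric construction of \cite{EKS} repeats this step for left movers, starting from $[\dots]^L$. It ends with the NS-NS products $[\dots]^{\rm NS}$, of pictures $(n-1,n-1)$. Both pictures of its gauge products are again at most $n-1$, so the same argument applies. We may therefore use either $[\dots]^L$ or $[\dots]^{\rm NS}$ in \eqref{main}.

\subsection{The $L_\infty$ action}

\head{Removing $\ti$}

Take either set of dressed products. Let $\cV_1$ consist of the $\te$-closed forms in $t$ alone that have $\tilde p=-1$ and obey \eqref{bc} at $t=0,1$. This space is closed under $D$ and the products. For $a\in\cV_1$, define $A[a]$ by \eqref{lift}, replacing $(e,\iota,K)$ by $(e_{\ti},\widetilde T,\tilde h(1-\widetilde\Pi))$.

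Give each component the weight $\tilde p+1$ minus its degree in $d\ti$. The dressed products add weights. The maps $\widetilde T$ and $e_{\ti}$ do not lower the weight, and $\tilde h$ raises it. Since $a$ has weight zero, $A[a]$ has nonnegative weight. By \eqref{lift2}, both $\delta A-\widetilde T\delta a$ and $\cF(A)-\widetilde T\cF(a)$ have positive weight.

The inner product requires total right picture $-1$ and one $d\ti$, that is, total weight zero. Hence
\begin{align}
\begin{gathered}
(\delta A,\cF(A))=(\delta a,\cF(a))_1,\\
(a,b)_1:=(\widetilde Ta,\widetilde Tb)=-\int_{[0,1]}\langle\tx a,b\rangle .
\end{gathered}
\end{align}
Integrating the variation shows that the action on $A[a]$ equals
\begin{align}
\label{S1}
S_1[a]=\frac12\big(a,(d+Q-\eta)a\big)_1+\sum_{n\ge2}\frac{\kappa^{n-1}}{(n+1)!}\big(a,[a^n]^{\bullet}\big)_1,\qquad\bullet=L,\ {\rm NS}.
\end{align}

\head{Removing $t$}

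For the products $[\dots]^{\rm NS}$ we repeat the argument with $(e_t,T,h(1-\Pi))$ and the left-moving weight. Composing all the maps gives an $L_\infty$-morphism $\Phi\mapsto A[\Phi]$ from the EKS theory on $\cH_S$ to the original theory \eqref{main}. By \eqref{pair},
\begin{align}
S\big[A[\Phi]\big]=\frac12\langle\Phi,Q\Phi\rangle_S+\sum_{n\ge2}\frac{\kappa^{n-1}}{(n+1)!}\langle\Phi,[\Phi^n]^{\rm NS}\rangle_S .
\end{align}
This is the EKS action, and the equality holds off shell. The linear term of the morphism is $\iota$. By \eqref{coh} and the theorem quoted in section 4.2, it also gives a bijection between solutions modulo gauge transformations.

\subsection{The WZW-like action}

Now use the products $[\dots]^L$. For $\Psi$ of type $(0|0,0)$, put $\lambda=\te\Psi$. Omitting the factor $2/\alpha'$, the action of \cite{M14} is
\begin{align}
\label{wzw}
\begin{gathered}
S_{\rm WZW}=\int_0^1d\tau\,\langle\Psi,\eta\,\cG_L[\tau]\rangle,\\
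\partial_\tau\cG_L=Q\lambda+\cN'_{\cG_L}\lambda,\qquad\cG_L[0]=0 .
\end{gathered}
\end{align}
The pure-gauge field satisfies $Q\cG_L+\cN(\cG_L)=0$, so $\cF(\cG_L[1])=-\eta\,\cG_L[1]$. We build $a[\Psi]\in\cV_1$ by joining two segments. Each is reparametrized to be constant near its ends, which makes the join smooth and does not change \eqref{S1}.

\head{First segment}

This segment runs from $0$ to $\cG_L[1]$. We use \eqref{lift} on forms with no condition at the right end:
\begin{align}
a=T\cG_L[1]-h(1-\Pi)\cN(a).
\end{align}
By induction in $\kappa$, the zero-form part has $p\ge0$ and the one-form part has $p\ge1$. Every one-form term in the Lagrangian then has total left picture at least $0$, even if it contains $\eta$. This segment contributes nothing to $S_1$.

\head{Second segment}

Here $\tau$ runs from $1$ down to $0$, and $a=Y(\tau)+d\tau\,\lambda$, where
\begin{align}
\label{Y}
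\partial_\tau Y=(Q-\eta)\lambda+\cN'_Y\lambda,\qquad Y(1)=\cG_L[1].
\end{align}
All components of $Y$ have $p\le0$, and the one with $p=0$ is $\cG_L[\tau]$. So $Y(0)$ has $p\le-1$, as \eqref{bc} requires.

Only the components $a_0$ and $a_{-1}$, of left pictures $0$ and $-1$, contribute to \eqref{S1}. The terms linear in $a_{-1}$ give $\big(a_{-1},(d+Q)a_0+\cN(a_0)\big)_1$. There is no boundary term, because $a_{-1}$ vanishes at $\tau=1$ and $a_0$ pulls back to zero at $\tau=0$. The second entry is zero by the equations for $\cG_L$. With $a_0=\cG_L+d\tau\,\lambda$, what remains is
\begin{align}
S_1\big[a[\Psi]\big]=\frac12\int\langle\tx a_0,\eta a_0\rangle=-\int_1^0d\tau\,\langle\tx\te\Psi,\eta\,\cG_L[\tau]\rangle=S_{\rm WZW}[\Psi].
\end{align}
The last equality uses $\te\,\cG_L=0$.

The equations of motion also agree. At the join, $\cF(a)=-\eta\,\cG_L[1]$. If this vanishes, the first segment is a solution by \eqref{lift2}, and the second is a solution because \eqref{Y} is a gauge flow. So $a[\Psi]$ is a solution exactly when $\eta\,\cG_L[1]=0$, the equation of \cite{M14}. Lifting $a[\Psi]$ to $\cV$ and applying $\mathbf G(1)$ exhibits \eqref{wzw} as a restriction of \eqref{main}.

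\section{Conclusion}

Classical type II superstring field theory can be written with $Q$, $\eta$, $\te$ and the bosonic products alone. The information usually carried by picture-changing operators is held in the boundary conditions \eqref{bc}. The insertions of \cite{M14,EKS} reappear when the auxiliary coordinates are removed.

\head{Auxiliary fields}

Section 2.2 shows that finitely many unconstrained fields do not suffice for a construction based on the algebraic relations alone. It does not exclude one that uses further worldsheet structure, such as the separate left and right BRST charges.

\head{Ramond sectors}

We have matched the spectrum and the tree amplitudes in all sectors, but we have compared off-shell actions only in the NS-NS sector. At zero momentum the Ramond cohomology depends on the picture \cite{BZ}, and \eqref{coh} selects picture $-\frac32$.

\head{Loops}

The Siegel gauge propagator is local on the square, and a loop would contain an unrestricted sum over pictures. Both require a regularization, which we have not constructed. Quantum actions with insertions are given in \cite{Sen,GKT}. Whether \eqref{main} has an insertion-free quantum extension remains open.

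\end{document}
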